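# Exact capacity of coloured perceptrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximal capacity of the two Ashkin-Teller type perceptrons of Bollé and Kozłowski is determined rigorously for every stability $\kappa\ge0$. The threshold is sharp. It is given by a replica-symmetric formula, although the space of couplings is not convex. At $\kappa=0$ it equals $4\pi/(\pi+3\arccos\frac13)\approx1.8387$ for model I and, to three decimals, $2.284$ for model II.

## I. Introduction

A spherical perceptron stores two random patterns per coupling, and Gardner's replica calculation [1] gives its capacity at every positive stability. Among its extensions are the Potts perceptron [2,3] and the coloured perceptrons of Bollé and Kozłowski [4]. The latter carry two binary neurons per site and three separately normalized coupling vectors, and come in two versions, called I and II.

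For zero stability, Ref. [4] reports replica-symmetric (RS) capacities $1.92$ and $2.74$. It argues that replica symmetry is broken, and obtains $1.83$ and $2.28$ with one step of breaking (RSB1). Its simulations give $1.78$ and $2.26$. To our knowledge the exact capacities have remained open.

Gardner's own formula was proved by Shcherbina and Tirozzi [5], and by Stojnic [6] using Gordon's inequality [7]. Both proofs use convexity. For non-convex problems, Vilucchio et al. [8] matched Gordon's bound with a message-passing iteration of Bolthausen's type [9], assuming a replicon condition. More recently a variational formula has been obtained for the free energy of the spherical perceptron with a general bounded potential [10]. The results of [8,10] concern a single coupling vector. A coloured perceptron has three, and its three pattern matrices are binary and dependent, one being the entrywise product of the other two.

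Here we find the capacity of both models for all $\kappa\ge0$, with no unproved assumption. The overall strategy is that of [8], and the iteration is of the kind used in [9,11]. Gaussian replacement for optimization problems goes back to [12–14]. Two further ingredients are needed for model II, where the convexity argument fails at $\kappa=0$. One is an analytic proof of the replicon condition for all $\kappa$. The other is a dual bound that excludes couplings concentrated on few sites.

Section II defines the models and states the result. Section III contains the proof, and Sec. IV compares the explicit values with those of [4]. Section V concludes. Technical details, and an extension of model I to any number of colours, are given in three appendices.

## II. The model

The inputs $\xi_i^\mu,\eta_i^\mu$ and outputs $\xi_0^\mu,\eta_0^\mu$, with $i\le N$ and $\mu\le p$, are independent uniform signs. Put
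$$x_{\mu i}=(x^1_{\mu i},x^2_{\mu i},x^3_{\mu i})=(\xi_0^\mu\xi_i^\mu,\ \eta_0^\mu\eta_i^\mu,\ \xi_0^\mu\eta_0^\mu\xi_i^\mu\eta_i^\mu).$$
These vectors are independent, with mean zero and identity covariance. Each matrix $X_r=(x^r_{\mu i})$ consists of independent signs.

The normalized couplings $w_r=J^{(r)}/\sqrt N$, $r=1,2,3$, are unit vectors. They produce the fields $u_\mu(w)=\big((X_rw_r)_\mu\big)_{r=1,2,3}$. Pattern $\mu$ is stored with stability $\kappa$ if $Bu_\mu(w)>\kappa\mathbf 1$ componentwise, where
$$B=\begin{pmatrix}1&0&1\\0&1&1\\1&1&0\end{pmatrix}\ \text{(model I)},\qquad B=\begin{pmatrix}1&0&1\\0&1&1\end{pmatrix}\ \text{(model II)}.$$
These are the conditions of [4]. As there, the loading $\alpha$ is defined by $p/N\to a=\frac32\alpha$.

Let $K_\kappa=\{u\in\mathbb R^3:Bu\ge\kappa\mathbf 1\}$, and let $g$ be standard normal in $\mathbb R^3$. For a positive matrix $T=\mathrm{diag}(t_1,t_2,t_3)$ define
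$$d_T^2(g)=\min_{u\in K_\kappa}\sum_r\frac{(u_r-g_r)^2}{t_r},\qquad a_c(\kappa)=\min_T\frac{\operatorname{tr}T^{-1}}{E\,d_T^2(g)}.\tag{1}$$

**Theorem.** *For either model and any $\kappa\ge0$, let $\alpha_c(\kappa)=\frac23a_c(\kappa)$. If $\alpha<\alpha_c(\kappa)$, the probability that some couplings store all patterns tends to one. If $\alpha>\alpha_c(\kappa)$, it is exponentially small in $N$.*

*The minimum in (1) is attained at $T=I$ for model I, and at $T=\mathrm{diag}(1,1,t)$ with $\frac12\le t\le\frac1{\sqrt2}$ for model II. At zero stability,*
$$\alpha_c^{\rm I}(0)=\frac{4\pi}{\pi+3\arccos\frac13},\tag{2}$$
$$\alpha_c^{\rm II}(0)=\min_{t>0}\ \frac{\pi(1+t)(1+2t)^2}{t\left[2\pi(1+2t)+3(1+t+t^2)\arctan\frac{\sqrt3}{1+2t}\right]}.\tag{3}$$

Formula (1) is what Gardner's RS calculation gives when the three overlaps approach one at relative rates $1-q^{(r)}\propto t_r$. The proof does not use replicas.

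Below, $C$ and $c$ are positive constants independent of $N$, and "whp" means with probability tending to one. We use two standard facts [15]:

- The operator norm of a $p\times N$ matrix of independent signs or standard normals exceeds $C\sqrt N+s$ with probability at most $2e^{-cs^2}$.
- The unit ball of $\mathbb R^d$ has a $\tau$-net of at most $(3/\tau)^d$ points.

## III. Theory for the maximal capacity

### A. The replica-symmetric solution and its stability

Write the minimizer in $d_T^2(g)$ as $u=g+f(g)$. The Kuhn-Tucker conditions read
$$f=T\Lambda,\qquad\Lambda=B^{\mathsf T}\nu,\qquad\nu\ge0,\qquad\nu\cdot(Bu-\kappa\mathbf 1)=0.\tag{4}$$
The rows $b_j$ of $B$ are linearly independent, so $\nu(g)$ is unique, Lipschitz and piecewise affine. Call constraint $j$ active if $\nu_j>0$. Almost everywhere
$$\nabla f=-T^{1/2}\Pi\,T^{-1/2},$$
where $\Pi$ is the orthogonal projector on the span of the vectors $T^{1/2}b_j$ with $j$ active.

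Call $T$ *balanced* if $Ef_1^2=Ef_2^2=Ef_3^2$. For model I, $T=I$ is balanced by symmetry.

For model II take $T=\mathrm{diag}(1,1,t)$. Then $f=(\nu_1,\nu_2,tL)$ with $L=\nu_1+\nu_2$. By symmetry and $\nu\ge0$ we have $2E\nu_1^2\le EL^2\le4E\nu_1^2$. By continuity, the balance equation $E\nu_1^2=t^2EL^2$ therefore has a solution in $[\frac12,\frac1{\sqrt2}]$.

Let $T$ be balanced, with common value $m$, and let $T'$ be arbitrary, with displacement $f'$. Using $g+f$ as a competitor for $T'$ gives $Ed_{T'}^2\le m\operatorname{tr}T'^{-1}$, with equality at $T'=T$. Hence $T$ attains the minimum in (1), and $m=1/a_c$. Using also $g+f'$ as a competitor for $T$, we get
$$\min_rEf_r'^2\le1/a_c\le\max_rEf_r'^2.\tag{5}$$
Since $K_\kappa=K_0+\frac\kappa2\mathbf 1$, formula (1) also shows that $a_c^{-1/2}$ is Lipschitz in $\kappa$.

In the rest of Sec. III, $T$ is the balanced matrix just described. Define
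$$\theta_r=a_cE\,\Pi_{rr},\qquad A_{rs}=a_cE(\partial_sf_r)^2=\frac{t_r}{t_s}\,a_cE\,\Pi_{rs}^2 .$$
Gaussian integration by parts gives $-E\,g_rf_r=\theta_r/a_c$. Taking expectations in $u\cdot\Lambda=\kappa\,\mathbf 1\cdot\nu$ then yields
$$\sum_r\frac{1-\theta_r}{a_ct_r}=\kappa\,E\,\mathbf 1\cdot\nu.\tag{6}$$

**Proposition 1.** *For both models and every $\kappa\ge0$:*

*(i) $\theta_1=\theta_2\le1$.*

*(ii) There is $b\in(0,1]$ such that*
$$\Gamma:=\frac{1-\theta_3}{a_ct_3}+\frac b{\sqrt2}E\Lambda_3-\frac{b^2}{a_c}>0 .$$

*(iii) If $\kappa>0$, the spectral radius of $A$ is less than one.*

Part (iii) is the replicon condition. For model I all $\theta_r$ are equal, so (6) gives $\theta_r\le1$, strictly if $\kappa>0$. This proves (i), and also (ii) with small $b$. Since $\Pi^2=\Pi$, the row sums of $A$ are the $\theta_r$, which proves (iii). Model II is treated in Appendix A.

### B. Upper bound

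We first state the comparison between binary and Gaussian patterns. Let $\mathcal Y$ be a nonempty compact set of couplings, not necessarily normalized, supported on some set of sites. Let $\zeta_\mu\in\mathbb R^3$ be random offsets, independent of the patterns on those sites. For a loss $\ell\ge0$ put
$$M=\min_{y\in\mathcal Y}\frac1p\sum_\mu\ell\big(\zeta_\mu+u_\mu(y)\big).\tag{7}$$
Let $M^G$ be the same minimum when the $x_{\mu i}$ on those sites are replaced by independent standard normal vectors. The corresponding matrices are denoted by $G_r$, and $y_i\in\mathbb R^3$ denotes the couplings at site $i$.

**Lemma 2.** *Let $\ell\ge0$ be $C^3$ with bounded second and third derivatives, and fix $H$. Then $EM-EM^G\to0$, uniformly over all $\mathcal Y$ and $\zeta$ such that $|y_i|\le H/\sqrt N$ on $\mathcal Y$ and $E|\zeta_\mu|^3\le H$.*

The proof is in Appendix C.

Now let $a>a_c$. Large couplings are not covered by Lemma 2, so we treat their field as an offset. Let $v$ be fixed couplings with $\|v_r\|\le1$. Put $\zeta=u_\mu(v)$ and $\rho_r=(1-\|v_r\|^2)^{1/2}$, and take $g$ independent of $\zeta$. For a random vector $\tilde\nu\ge0$, with $\tilde\Lambda=B^{\mathsf T}\tilde\nu$, define
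$$\mathcal F(\tilde\nu)=\kappa E\,\mathbf 1\cdot\tilde\nu-\sum_r\left\{E\big[\tilde\Lambda_r(\zeta_r+\rho_rg_r)\big]+\rho_r\sqrt{E\tilde\Lambda_r^2/a}\right\}.$$

**Lemma 3.** *There are $c_0,R>0$, independent of $N$ and $v$, such that $\mathcal F(\tilde\nu)\ge c_0$ for some function $\tilde\nu(g,\zeta)$ with entries in $[0,R]$.*

*Proof.* With $b$ from Proposition 1, take
$$\tilde\nu=(1-\omega\operatorname{sign}\zeta_3)\,\nu(g),\qquad\omega=b\sqrt{\frac{1-\rho_3}{1+\rho_3}}\le1 .$$
The sign has mean zero. Reversing all $x^1$ and $x^2$ preserves the pattern distribution, fixes $\zeta_3$, and reverses $\zeta_1$ and $\zeta_2$. Hence $E[\zeta_r\operatorname{sign}\zeta_3]=0$ for $r=1,2$.

Put $s=\sqrt{a_c/a}<1$. Using (6), $E\Lambda_r^2=1/(a_ct_r^2)$ and $s\sqrt{1+\omega^2}\le s+\omega^2/2$, we find
$$\mathcal F\ge\sum_r\frac{(1-\theta_r)(1-\rho_r)+\rho_r(1-s-\omega^2/2)}{a_ct_r}+\omega\,E\Lambda_3\,E|\zeta_3| .$$

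Szarek's inequality [16] states that $E|\sum_ic_i\epsilon_i|\ge\|c\|/\sqrt2$ for independent signs $\epsilon_i$. It gives $\omega E|\zeta_3|\ge b(1-\rho_3)/\sqrt2$. Also $\sum_r\rho_r/t_r\le2(1+\rho_3)$, since $t_1=t_2=1$ and $t_3\ge\frac12$. With Proposition 1(i) we obtain
$$\mathcal F\ge(1-\rho_3)\,\Gamma+\rho_3\frac{1-s}{a_ct_3}\ge\min\left\{\Gamma,\frac{1-s}{a_ct_3}\right\}>0 .$$
Finally, $\mathcal F$ is Lipschitz in $\tilde\nu\in L^2$, uniformly in $v$. Truncating $\nu(g)$ at a large constant therefore preserves a positive bound. ∎

**Covering the couplings.** Fix small $\tau,\epsilon>0$. Given normalized couplings $w$, let $S$ be the set of sites with $|w_i|>(\epsilon N)^{-1/2}$, so that $|S|\le3\epsilon N$. Approximate the restriction of each $w_r$ to $S$ by a point $v_r$ of a $\tau$-net of the unit ball. The restriction of $w$ to the other sites then belongs to
$$\mathcal Y(S,v)=\left\{y\text{ supported off }S:\ |y_i|\le(\epsilon N)^{-1/2},\ \big|\|y_r\|-\rho_r\big|\le\sqrt{2\tau}\right\}.$$
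There are at most $\sum_{j\le3\epsilon N}\binom Nj(3/\tau)^{3j}$ pairs $(S,v)$. At fixed $\tau$, the exponential growth rate of this number tends to zero with $\epsilon$.

Take the bounded loss
$$\ell(u)=\sum_j\varphi(\kappa-b_j\cdot u),\qquad\varphi(z)=\frac{z_+^4}{1+z^4}.$$
Let $M(S,v)$ be (7) with $\zeta_\mu=u_\mu(v)$ and $\mathcal Y=\mathcal Y(S,v)$, omitting pairs for which this set is empty. The loss is Lipschitz and vanishes on $K_\kappa$. So, on the event that all $\|X_r\|\le C\sqrt N$, a solution of the storage problem forces
$$M(S,v)\le C\tau\quad\text{for some }(S,v).\tag{8}$$

**The Gaussian estimate.** Gordon's theorem [7] concerns centred Gaussian arrays $U,V$ with equal variances such that
$$EU_{ij}U_{il}\le EV_{ij}V_{il},\qquad EU_{ij}U_{kl}\ge EV_{ij}V_{kl}\quad(i\ne k).$$
It states that, for every deterministic $\psi$ and $c$,
$$P\big(\min_i\max_j(U_{ij}+\psi_{ij})\ge c\big)\ge P\big(\min_i\max_j(V_{ij}+\psi_{ij})\ge c\big).$$
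It extends to compact index sets by continuity.

Condition on the $\zeta_\mu$. We minimize over $y\in\mathcal Y(S,v)$ and maximize over multipliers $\nu_\mu$ with entries in $[0,R]$. Let $\boldsymbol\Lambda_r\in\mathbb R^p$ have entries $(B^{\mathsf T}\nu_\mu)_r$. With independent standard normal $\gamma_r\in\mathbb R$, $\mathbf g_r\in\mathbb R^p$ and $\mathbf h_r\in\mathbb R^N$, take
$$U=-\sum_r\big(\boldsymbol\Lambda_r\cdot G_ry_r+\gamma_r\|\boldsymbol\Lambda_r\|\|y_r\|\big),$$
$$V=-\sum_r\big(\|y_r\|\,\mathbf g_r\cdot\boldsymbol\Lambda_r+\|\boldsymbol\Lambda_r\|\,\mathbf h_r\cdot y_r\big),$$
and $\psi=\sum_\mu\nu_\mu\cdot(\kappa\mathbf 1-B\zeta_\mu)$. The hypotheses hold because
$$EUU'-EVV'=\sum_r\big(\|y_r\|\|y_r'\|-y_r\cdot y_r'\big)\big(\|\boldsymbol\Lambda_r\|\|\boldsymbol\Lambda_r'\|-\boldsymbol\Lambda_r\cdot\boldsymbol\Lambda_r'\big)$$
is nonnegative and vanishes for $y=y'$.

In $V+\psi$ choose $\nu_\mu=\tilde\nu(g_\mu,\zeta_\mu)$, where $g_\mu$ collects the $\mu$-th entries of the $\mathbf g_r$. Lemma 3 and Chebyshev's inequality give
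$$\min\max\,(V+\psi)/p\ge c_0-C\sqrt\tau-o_P(1),$$
uniformly in $(S,v)$. The $\gamma_r$ terms in $U$ are $o_P(p)$. So for small $\tau$, whp, every $y\in\mathcal Y(S,v)$ satisfies, with Gaussian patterns off $S$,
$$\frac1p\sum_{\mu,j}(z_{\mu j})_+\ge\frac{c_0}{2R},\qquad z_{\mu j}=\kappa-b_j\cdot\big(\zeta_\mu+u_\mu(y)\big).$$

The operator norm bound gives $p^{-1}\sum z_{\mu j}^2\le C$ whp. For every $\delta>0$ there is $C_\delta$ with $z_+\le\delta(1+z^2)+C_\delta\varphi(z)$ for all $z$. Hence $M^G(S,v)\ge c_1$ whp, uniformly in $(S,v)$. Here $c_1>0$ depends neither on $\epsilon$ nor on $\tau$, once $\tau$ is small.

**Return to binary patterns.** By Lemma 2, $EM(S,v)\ge c_1/2$ for large $N$. Changing one pattern changes $M(S,v)$ by at most $3/p$. The bounded differences inequality therefore gives
$$P\big(M(S,v)\le c_1/4\big)\le e^{-c_1^2p/72}.$$
Choose first $\tau$ with $C\tau<c_1/4$, and then $\epsilon$ small enough for a union bound over $(S,v)$. The event (8) has exponentially small probability, which proves the upper bound.

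### C. Lower bound

Let $a<a_c(\kappa)$. By continuity there is $\delta>0$ such that $\kappa'=\kappa+3\delta$ satisfies $a_c(\kappa')>a$. Adding patterns only makes the problem harder, so we may assume $p/N\to a_c(\kappa')$. In this subsection $f$, $A$ and $a_c$ refer to $\kappa'>0$. We set the last site aside and work on the other $n=N-1$.

**An iteration for one pattern.** Let $\gamma^0,\gamma^1,\dots$ be independent standard normal vectors in $\mathbb R^3$, and put $g^0=\gamma^0$. Given $g^{k-1}$, set $F^k=\sqrt{a_c}\,f(g^{k-1})$. For each $r$, apply the Gram-Schmidt procedure in $L^2$ to $F_r^1,\dots,F_r^k$, and use its coefficients to define $g^k$:
$$F_r^k=\sum_{j=1}^kc_r^{kj}Z_r^j,\qquad g_r^k=\sum_{j=1}^kc_r^{kj}\gamma_r^j .$$
The $Z_r^j$ are orthonormal in $j$, and $Z_r^j$ is a function of $\gamma^0,\dots,\gamma^{j-1}$. If a step is degenerate, choose any such function that extends the orthonormal family.

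By balance and induction, $E(F_r^k)^2=1$ and $g^k$ is standard normal. For $k\ge1$ the correlations $q_r^k=Eg_r^kg_r^{k+1}$ satisfy
$$q_r^k=EF_r^kF_r^{k+1}=a_cE\,f_r(g^{k-1})f_r(g^k).$$
The Gaussian pairs $(g_s^{k-1},g_s^k)$ are independent for different $s$. Expand $f_r$ in Hermite polynomials and use
$$1-\prod_sq_s^{n_s}\le\sum_sn_s(1-q_s),\qquad|q_s|\le1 .$$
This gives $\mathbf 1-q^k\le A(\mathbf 1-q^{k-1})$. By Proposition 1(iii), $E|g^k-g^{k-1}|^2\to0$.

**Realization with Gaussian patterns.** For each $r$ we construct orthonormal vectors $e^0,e^1,\ldots\in\mathbb R^n$ and $z^1,z^2,\ldots\in\mathbb R^p$, together with independent standard normal vectors $\boldsymbol\gamma^j\in\mathbb R^p$. The index $r$ is suppressed.

Fix $e^0$ and put $\boldsymbol\gamma^0=Ge^0$. Step $j\ge1$ has three parts.

1. Evaluate $Z^j$ row by row on the $\boldsymbol\gamma$'s already constructed for all three $r$. Orthogonalize the resulting vector $\mathbf Z^j$ against $z^1,\dots,z^{j-1}$ and normalize it. This defines $z^j$.
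2. Reveal $G^{\mathsf T}z^j$. Write its component orthogonal to $e^0,\dots,e^{j-1}$ as $\chi_je^j$, with $\chi_j>0$.
3. Reveal $Ge^j$.

Every query is determined by earlier answers. So at each stage the compression of $G$ to the orthogonal complements of the $z$'s and $e$'s already queried is conditionally standard Gaussian, independently for the three $r$.

Thus $\chi_j^2$ is chi-square with $n-j$ degrees of freedom. For $i<j$ the vector $G^{\mathsf T}z^i$ lies in the span of $e^0,\dots,e^i$, so $z^i\cdot Ge^j=0$. Consequently
$$Ge^j=\chi_jz^j+P_j\boldsymbol\gamma^j,$$
where $P_j$ projects off $z^1,\dots,z^j$. The vector $\boldsymbol\gamma^j$, completed by fresh Gaussians in these $j$ directions, is standard normal and independent of the past.

By the law of large numbers, $\|z^j-\mathbf Z^j/\sqrt p\|\to0$ and $\chi_j/\sqrt p\to a_c^{-1/2}$ in probability. Hence, for fixed $k$, the unit vectors $y_r=\sum_jc_r^{kj}e_r^j$ satisfy
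$$\frac1p\sum_\mu\big|u_\mu(y)-g_\mu^k-f(g_\mu^{k-1})\big|^2\to0$$
in probability. Here the $(g_\mu^{k-1},g_\mu^k)$ are independent copies of $(g^{k-1},g^k)$. Since $g^{k-1}+f(g^{k-1})\in K_{\kappa'}$, the mean square distance of the fields to $K_{\kappa'}$ is arbitrarily small whp when $k$ is large.

**Transfer to binary patterns.** Replace $(G_r,y_r)$ by $(G_rO_r,O_r^{\mathsf T}y_r)$, with independent uniform orthogonal matrices $O_r$. This changes neither the fields nor the law of the matrices, and it makes each $y_r$ uniform on the sphere. Setting $y_i=0$ wherever $|y_i|>H/\sqrt N$ then removes an expected squared norm of at most $C/H^2$.

Now use (7) with $\zeta=0$ and
$$\mathcal Y=\left\{y:\ |y_i|\le H/\sqrt N,\ \big|\|y_r\|-1\big|\le\tau\right\},$$
$$\ell(u)=\sum_j\tilde\varphi(\kappa'-b_j\cdot u),\qquad\tilde\varphi(z)=\frac{z_+^4}{1+z^2}\le z_+^2 .$$
The operator norm bound controls both the effect of the truncation and the second moment of $M^G$. So for every $\tau>0$, a large enough $H$ gives $\limsup EM^G\le\tau$. By Lemma 2 and Markov's inequality, $M\le\sqrt\tau$ with probability at least $1-\sqrt\tau-o(1)$.

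On this event take a minimizer $y$, and define the shortfalls
$$m_\mu=\max_j\big(\kappa'-b_j\cdot u_\mu(y)\big)_+ .$$
Since $z_+^2\le s^2+(1+s^{-2})\tilde\varphi(z)$ for all $s>0$, we have $\|m\|\le\tau'\sqrt n$, where $\tau'\to0$ as $\tau\to0$.

**Satisfying every constraint.** The following lemma is proved in Appendix C.

**Lemma 4.** *Let $X$ be a $p\times n$ matrix of independent signs, with $p/n$ bounded. There is $c>0$ such that, whp, the following holds for all $\delta>0$ and all $m$ with $\|m\|\le c\delta\sqrt n$. There is $y'$ with $\|y'\|\le2\|m\|/\sqrt n$ and $Xy'\ge m-\delta\mathbf 1$.*

For small $\tau$, apply it to each $X_r$ with $m/2$ and $\delta/2$, and add the resulting $y_r'$ to $y_r$. Every row of $B$ contains two ones, so all stabilities are now at least $\kappa+2\delta$. All three norms are within $\sigma=\tau+\tau'$ of one.

Divide the couplings by $1+\sigma$. Each squared norm then lies in $[1-4\sigma,1]$. Give the reserved site the couplings, each at most $2\sqrt\sigma$, that make the three norms exactly one. The inputs at that site are $\pm1$, so every stability is at least
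$$\frac{\kappa+2\delta}{1+\sigma}-4\sqrt\sigma .$$
This exceeds $\kappa$ for small $\tau$. As $\tau$ can be taken arbitrarily small, a solution exists whp.

Together with the evaluation of (1) at $\kappa=0$ in Appendices A and B, this proves the theorem. ∎

## IV. Explicit values

Equation (2) gives $\alpha_c^{\rm I}(0)\approx1.8387$. For model II, insert $t=0.6267$ in the closed expressions (A5) and (A6). This gives $\pi E\nu_1^2\approx0.91702$ and $\pi t^2EL^2\approx0.91689$, so by (5)
$$2.2838<\alpha_c^{\rm II}(0)<2.2843 .$$

| $\kappa=0$ | RS [4] | RSB1 [4] | Simulations [4] | Exact |
|---|---|---|---|---|
| Model I | 1.92 | 1.83 | $1.78\pm0.01$ | 1.8387 |
| Model II | 2.74 | 2.28 | $2.26\pm0.01$ | 2.284 |

The RSB1 figures of [4] are the exact values cut off after two decimals. The theorem shows, however, that replica symmetry breaking is not needed to obtain them.

We do not recover the RS figures of [4]. The equal-overlap choice $T=I$ made there gives, in (1), the exact value for model I and $12/5$ for model II. In model II the ratio $t=(1-q^{(3)})/(1-q^{(1)})$ must be optimized, even though all overlaps tend to one.

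Model II is also where convexity fails. At $\kappa=0$ Appendix A gives $\theta_1<1$, so (6) forces $\theta_3>1$. The term $(1-\theta_3)(1-\rho_3)$ in Lemma 3 is then negative, and the third sphere cannot be replaced by a ball in that argument.

## V. Concluding remarks

Both coloured perceptrons have a sharp storage threshold at every $\kappa\ge0$, given by the three-dimensional Gaussian problem (1). In particular, model II provably stores more than two bits per coupling, and model I fewer.

For model I, $K_0$ is the cone on which a given one of four outputs has the largest field (Appendix B). This accounts for the agreement with the four-state Potts value that was noticed in [4]. We have not proved a theorem about the Potts perceptron itself. Negative or unequal stabilities, and the geometry of the solutions below capacity, are not treated here.

## Appendix A: Technical details for model II

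Throughout, $T=\mathrm{diag}(1,1,t)$, and $\frac12\le t\le\frac1{\sqrt2}$ in all inequalities. Derivatives with respect to $\kappa$ are taken at fixed $t$.

**The single-pattern problem.** Let $S=-(g_1+g_2+2g_3)/\sqrt6$ and $D=(g_2-g_1)/\sqrt2$, which are independent standard normals. The initial violations are
$$V_{1,2}=\kappa-g_{1,2}-g_3=\kappa+\tfrac12(\sqrt6S\pm\sqrt2D).$$
No constraint is active if $V_1,V_2\le0$. If only the first is active, then $\nu_1=V_1/(1+t)$. Both are active exactly when $\sqrt6S+2\kappa>(1+2t)\sqrt2|D|$, and then
$$L=\frac{V_1+V_2}{1+2t},\qquad\nu_1-\nu_2=V_1-V_2 .$$
The entries of $\Pi$ are as follows.

| Active | $\Pi_{11}$ | $\Pi_{33}$ | $\Pi_{13}^2$ |
|---|---|---|---|
| first only | $\frac1{1+t}$ | $\frac t{1+t}$ | $\frac t{(1+t)^2}$ |
| second only | $0$ | $\frac t{1+t}$ | $0$ |
| both | $\frac{1+t}{1+2t}$ | $\frac{2t}{1+2t}$ | $\frac t{(1+2t)^2}$ |

Let $p_1$ be the probability that only the first constraint is active, and $p_2$ that both are. Put $p_0=2p_1+p_2=P(\max_jV_j>0)$. Then
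$$0\le\partial_\kappa p_0\le\frac1{2\sqrt\pi},\qquad0\le\partial_\kappa p_2\le\frac1{\sqrt{3\pi}},\qquad EL\ge\frac3{2\sqrt\pi(1+t)}.\tag{A1}$$
These bounds are obtained as follows.

- The derivative $\partial_\kappa p_0$ is twice the density of $V_1$ at zero times $P(V_2<0\mid V_1=0)$. That density is at most $1/(2\sqrt\pi)$. The probability is at most $\frac12$, because the conditional mean of $V_2$ is $\kappa/2$.
- The second bound follows by conditioning on $D$.
- Feasibility gives $(1+t)L\ge(\max_jV_j)_+$. The mean of the right side increases with $\kappa$ and equals $3/(2\sqrt\pi)$ at $\kappa=0$.

From the table,
$$E\Pi_{11}=\frac{p_0}{2(1+t)}+\left(\frac12-\frac t{2(1+t)(1+2t)}\right)p_2,\tag{A2}$$
$$W:=E\Pi_{33}-E\Pi_{11}=\frac{(2t-1)p_1}{1+t}-\frac{(1-t)p_2}{1+2t}=\frac{(2t-1)p_0}{2(1+t)}-\frac{(1+2t^2)p_2}{2(1+t)(1+2t)}.\tag{A3}$$
The coefficients in (A2) are at most $\frac13$ and $\frac5{12}$. Those in the last form of (A3) have modulus at most $\frac14$. Writing $W_0(t)$ for the value of $W$ at $\kappa=0$, (A1) gives
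$$|W-W_0(t)|\le\frac\kappa{4\sqrt{3\pi}}\le\frac\kappa2EL.\tag{A4}$$

**Zero stability.** Write $(S,D)=\varrho(\cos\psi,\sin\psi)$, and let
$$\phi=\arctan\frac{\sqrt3}{1+2t}=\frac\pi6+\arctan\frac{1-t}{\sqrt3(1+t)} .$$
Both constraints are active for $|\psi|<\phi$. Only the first is active for $\phi<\psi<2\pi/3$, where $V_1=\sqrt2\varrho\cos(\psi-\pi/6)$. Hence $p_2=\phi/\pi$ and $p_1=(2\pi/3-\phi)/2\pi$. Integration over these sectors, with $E\varrho^2=2$, gives for all $t>0$
$$\pi E\nu_1^2=\frac{2\pi/3-\phi}{(1+t)^2}+\frac{2(1+t+t^2)\phi}{(1+2t)^2}-\frac{\sqrt3\,t}{2(1+t)(1+2t)},\tag{A5}$$
$$\pi EL^2=\frac{2(2\pi/3-\phi)}{(1+t)^2}+\frac{6\phi}{(1+2t)^2}+\frac{\sqrt3}{(1+t)(1+2t)}.\tag{A6}$$
Inserting $Ed_T^2=2E\nu_1^2+tEL^2$ in (1) yields (3). Moreover
$$\pi W_0(t)=\frac{(2t-1)(2\pi/3-\phi)}{2(1+t)}-\frac{(1-t)\phi}{1+2t},\tag{A7}$$
which increases with $t$ on our interval, since $\phi$ decreases.

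**Proof of Proposition 1(i).** Put $D_1=E\nu_1^2-E\Pi_{11}$ and $D_3=t^2EL^2-E\Pi_{33}$. At the balanced $t$ we have $D_r=(1-\theta_r)/a_c$ and $D_1-D_3=W$. Equation (6) reads $2D_1+D_3/t=\kappa EL$. Solving these two equations and using (A4),
$$(1+2t)D_1=t\kappa EL+W\ge W_0(t),\tag{A8}$$
$$-(1+2t)D_3=2tW-t\kappa EL\le2tW_0(t).\tag{A9}$$
We show that $D_1>0$, in two cases.

*Case $t\ge\frac58$.* At $t=\frac58$ we have $\phi\le\pi/6+\sqrt3/13<0.657$, and (A7) equals $(4\pi-19\phi)/78>0$. So $W_0(t)>0$, and (A8) applies.

*Case $t\le\frac58$.* Here $D_1>0$ whether or not $t$ is balanced. At $\kappa=0$, (A5) and the table give
$$\pi D_1=(1-t)\left[\frac{2\pi/3-\phi}{2(1+t)^2}+\frac\phi{(1+2t)^2}\right]-\frac{\sqrt3\,t}{2(1+t)(1+2t)} .$$
Since $(1+2t)^2\le2(1+t)^2$, it follows that
$$2\pi(1+t)(1+2t)D_1\ge\frac{2\pi}3\left(1-\frac{2t^2}{1+t}\right)-\sqrt3\,t .$$
The right side decreases with $t$. At $t=\frac58$ it equals $9\pi/26-5\sqrt3/8>0.004$.

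It remains to check that $D_1$ increases with $\kappa$. Where $\nu_1>0$ we have $\partial_\kappa\nu_1\ge1/(1+2t)$. Therefore, by (A1) and (A2),
$$\partial_\kappa E\nu_1^2\ge\frac{EL}{1+2t}\ge\frac{16}{39\sqrt\pi}>\frac{0.410}{\sqrt\pi},$$
$$\partial_\kappa E\Pi_{11}\le\frac1{\sqrt\pi}\left(\frac16+\frac5{12\sqrt3}\right)<\frac{0.408}{\sqrt\pi}.$$
Thus $\theta_1=\theta_2<1$ for every $\kappa\ge0$.

**Proof of (ii).** If $\theta_3\le1$, any small $b$ works. Suppose $\theta_3>1$. Then
$$1/a_c<E\Pi_{33}\le\frac{2t}{1+2t}<\frac35,$$
and (A1) gives $E\Lambda_3/\sqrt2=EL/\sqrt2>0.35$. By (A9), the monotonicity of $W_0$, and $\phi\ge\pi/6$,
$$\frac{\theta_3-1}{a_ct}=-\frac{D_3}t\le W_0\!\left(\tfrac1{\sqrt2}\right)\le\frac13\cdot\frac{\sqrt2-1}{2+\sqrt2}<\frac1{24}.$$
With $b=\frac14$ we get $\Gamma>-\frac1{24}+0.0875-0.0375>0$.

**Proof of (iii).** The matrix $A$ is similar to the symmetric matrix $\tilde A_{rs}=a_cE\Pi_{rs}^2$, which has nonnegative entries and row sums $\theta_r$. By the Perron-Frobenius theorem it suffices to show that $I-\tilde A$ is positive definite.

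Put $d_r=1-\theta_r$ and $\beta=\tilde A_{13}>0$. Then
$$v\cdot(I-\tilde A)v=\sum_rd_rv_r^2+\sum_{r<s}\tilde A_{rs}(v_r-v_s)^2\ge\sum_{j=1,2}\left[d_1v_j^2+\tfrac12d_3v_3^2+\beta(v_j-v_3)^2\right].$$
As $d_1>0$, each bracket is positive definite provided that
$$d_1(d_3+2\beta)+\beta d_3>0.\tag{A10}$$
This is clear if $d_3\ge0$.

If $d_3<0$, equation (6) gives $d_1\ge|d_3|/2t$. The equality in (A9), the first form of (A3), and the table give
$$|d_3|\le\frac{2t\,a_cW}{1+2t}\le\frac{2t(2t-1)\,a_cp_1}{(1+t)(1+2t)}\le\frac{2t(1-t)\,a_cp_1}{(1+t)^2}<2(1-t)\beta .$$
The third inequality is equivalent to $t^2\le\frac12$. Hence $d_3+2\beta>2t\beta$, so $d_1(d_3+2\beta)>\beta|d_3|$. This is (A10). ∎

## Appendix B: Formulas for model I

**Zero stability.** By (6), $\theta_r=1$ at $\kappa=0$. So $Ed_I^2=E\operatorname{tr}\Pi$ is the mean number of active constraints. Let $\pi_j$ be the probability that exactly $j$ are active.

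A given set of constraints is the active set when its multipliers and the remaining slacks are all positive. These two groups are centred Gaussian vectors. They are independent, since they depend on $g$ through complementary orthogonal projections.

For equal correlations $\varrho$, the orthant probabilities in two and three dimensions are $\frac14+\frac1{2\pi}\arcsin\varrho$ and $\frac18+\frac3{4\pi}\arcsin\varrho$. With no active constraint the three slacks have correlation $\frac12$. With two or three active constraints the multipliers have correlation $-\frac12$ or $-\frac13$. Thus
$$\pi_0=\tfrac14,\qquad\pi_2=3\cdot\tfrac16\cdot\tfrac12=\tfrac14,\qquad\pi_3=\tfrac18-\tfrac3{4\pi}\arcsin\tfrac13,\qquad\pi_1=\tfrac12-\pi_3 .$$
Therefore $Ed_I^2=1+2\pi_3=\frac12+\frac3{2\pi}\arccos\frac13$. Since $\alpha_c=2/Ed_I^2$, this is (2).

**General stability and more colours.** Take $k$ colours and $Q=2^k$. To each nonempty subset $r$ of the colours attach a unit coupling vector, acting on the product of those colours.

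For $\sigma\in\{\pm1\}^k$ let $\chi_r(\sigma)=\prod_{c\in r}\sigma_c$. Use the constraint matrix $B_{\sigma r}=(1-\chi_r(\sigma))/2$, with one row for each $\sigma\ne\mathbf 1$. Model I is the case $k=2$.

The map $u\mapsto z_\sigma=Q^{-1/2}\sum_r\chi_r(\sigma)u_r$ is an isometry onto the sum-zero hyperplane of $\mathbb R^Q$. It turns the constraints into $z_{\mathbf 1}-z_\sigma\ge2\kappa/\sqrt Q$, and these are unaffected by a common shift of all $z_\sigma$. Hence, with independent standard normals $z_0,\dots,z_{Q-1}$,
$$Ed_I^2=\Delta_Q(\kappa):=E\min_{s\in\mathbb R}\Big[\big(s+2\kappa/\sqrt Q-z_0\big)^2+\sum_{j=1}^{Q-1}(z_j-s)_+^2\Big].$$

For every fixed $k$, the threshold for the loading $kp/((Q-1)N)$ is
$$\alpha_c(\kappa)=k/\Delta_Q(\kappa).$$
Indeed, Sec. III applies with $Q-1$ coupling vectors and different constants, because of the following four properties.

- The pattern components are uncorrelated signs.
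- The matrix $B$ is nonnegative and invertible, with constant row sums.
- The automorphisms of the group $\{\pm1\}^k$ preserve $K_\kappa$ and permute the subsets $r$ transitively. So $T=I$ is balanced, all $\theta_r$ are equal, and (6) gives $\theta_r\le1$, strictly for $\kappa>0$.
- For $r\ne r_0$, some reversal of colours fixes $\zeta_{r_0}$ and reverses $\zeta_r$. So Lemma 3 holds with any $r_0$ in place of $3$ and with $b$ small.

## Appendix C: Two lemmas on binary patterns

**Proof of Lemma 2.** We use Lindeberg's method [12]. Replace $\mathcal Y$ by a $\tau$-net inside it, with at most $e^{C_\tau N}$ points. We have $|\ell(u)-\ell(u')|\le C(1+|u|+|u'|)|u-u'|$. By the operator norm bound, the replacement therefore changes $EM$ and $EM^G$ by $O(\tau)$.

The minimum over the net differs by at most $C_\tau'/\beta$ from
$$\Phi=-\frac1{\beta p}\ln\sum_y\exp\Big(-\beta\sum_\mu\ell_\mu\Big),\qquad\ell_\mu=\ell\big(\zeta_\mu+u_\mu(y)\big).$$
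A nonnegative function with bounded Hessian satisfies $|\nabla\ell|^2\le C\ell$. By Hölder's inequality, the third derivatives of $\Phi$ with respect to the vector $x_{\mu i}$ are thus bounded by
$$C_\beta\,p^{-1}N^{-3/2}\big\langle1+\ell_\mu^{3/2}\big\rangle,$$
where $\langle\cdot\rangle$ is the Gibbs average.

Let $\langle\cdot\rangle'$ be the Gibbs average without pattern $\mu$. Reweighting by the decreasing function $e^{-\beta\ell_\mu}$ can only lower the average of $\ell_\mu^{3/2}$. Hence
$$\big\langle\ell_\mu^{3/2}\big\rangle\le C\big\langle1+|\zeta_\mu|^3+|u_\mu(y)|^3\big\rangle' .$$
The primed measure does not depend on the entries $x_{\mu j}$ that are being replaced. For fixed $y$, the field $u_\mu(y)$ has bounded third moment for any mixture of binary and Gaussian entries.

Now replace the vectors $x_{\mu i}$ by Gaussian ones, one at a time, and expand $\Phi$ to second order around $x_{\mu i}=0$. The first two moments agree. Each remainder has expectation at most
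$$C_\beta\,p^{-1}N^{-3/2}\,E\big[|x_{\mu i}|^3(C+|x_{\mu i}|^3)\big].$$
The total change in $E\Phi$ is therefore $O(N^{-1/2})$. Let $N\to\infty$, then $\beta\to\infty$, then $\tau\to0$. ∎

**Proof of Lemma 4.** The statement is close to Kashin's representation [17], and we use the block decomposition of [18]. The restricted isometry property of sign matrices [19] provides $c'>0$ such that, whp,
$$\tfrac12\|z\|\le\|X^{\mathsf T}z\|/\sqrt n\le2\|z\|$$
for all $z$ with at most $k=\lfloor c'n\rfloor$ nonzero entries.

Split an arbitrary $z$ into blocks $z_0,z_1,\dots$ of $k$ entries, in decreasing order of magnitude. Then $\sum_{j\ge1}\|z_j\|\le\|z\|_1/\sqrt k$, and so
$$\|z\|\le2\|X^{\mathsf T}z\|/\sqrt n+5\|z\|_1/\sqrt k .$$
If $\|m\|\le\delta\sqrt k/5$, every $z\ge0$ therefore satisfies
$$z\cdot(m-\delta\mathbf 1)\le\|m\|\|z\|-\delta\|z\|_1\le\frac{2\|m\|}{\sqrt n}\|X^{\mathsf T}z\| .$$
So no hyperplane strictly separates the compact convex set $\{Xy':\|y'\|\le2\|m\|/\sqrt n\}$ from the closed orthant $m-\delta\mathbf 1+\mathbb R_+^p$. The two sets must intersect. ∎
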